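# Generic extensions: primeness, relative mixing, property (T) and spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnurr proved that a generic extension, with the base allowed to vary, is relatively weakly mixing and not relatively mixing. We strengthen both halves of this theorem over a fixed base. The generic extension of a free ergodic action of an amenable group has no intermediate factors and has relative minimal self-joinings of all orders. The generic extension of an ergodic automorphism is relatively mixing if and only if the automorphism is not partially rigid, and it is then relatively mixing of all orders. Over any action of a countable group, relative weak mixing is generic if and only if the group fails property (T). Finally, Lebesgue spectrum need not lift to the generic extension.

## 1. Introduction

Let a countably infinite group $\Gamma$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Let $(Y,\nu)$ be a standard non-atomic probability space, and give $G=\operatorname{Aut}(Y,\nu)$ the weak topology. An *extension* is an action
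$$T^c_\gamma(x,y)=(\gamma x,\,c(\gamma,x)y),$$
where $c:\Gamma\times X\to G$ is a measurable cocycle: $c(\gamma\delta,x)=c(\gamma,\delta x)c(\delta,x)$.

The extensions form a Polish space $\mathcal E$ in the weak topology, which is the topology of convergence in measure of each $c(\gamma,\cdot)$. A property is *generic* if it holds on a comeagre set.

An extension is *relatively weakly mixing* if every invariant function of the diagonal action on $X\times Y^2$ depends only on $x$. It is *relatively mixing of order $r$* if, for all $F_1,\dots,F_r\in L^\infty(X\times Y)$,
$$\Big\|\mathbb E\Big(\prod_i F_i\circ T^c_{\gamma_i}\,\Big|\,X\Big)-\prod_i\mathbb E(F_i|X)\circ\gamma_i\Big\|_2\longrightarrow0 \tag{1}$$
as $\gamma_i\gamma_j^{-1}\to\infty$ for all $i\ne j$. *Relative mixing* is the case $r=2$.

### Previous results

Schnurr [S1] proved that, for $\Gamma=\mathbb Z$ and a varying base, the generic extension is relatively weakly mixing and not relatively mixing. In particular it has no intermediate nilfactor. He asked what happens over a fixed base [S1, Question 2]. The best results I know of are the following.

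* **Relative weak mixing.** Glasner and Weiss [GW] proved that it is generic over a fixed ergodic action of an amenable group. For a one-point base, Kerr and Pichot [KP] proved that it is generic exactly when $\Gamma$ fails property (T).
* **Relative mixing.** It is meagre over periodic automorphisms and over aperiodic rigid ones (Schnurr [S2]). It is generic over K-automorphisms [GTW], and more generally over ergodic automorphisms of positive entropy (Austin, Glasner, Thouvenot and Weiss [AGTW]).
* **Lifting and factors.** Ryzhikov [R1] proved that generic extensions preserve partial rigidity, mixing and singular spectrum. He also showed that the generic extension of a weakly mixing automorphism has no non-trivial factor independent of the base. He asked whether a generic extension has an intermediate factor, and whether Lebesgue spectrum is preserved ([R1, §1]; for the latter see also [R2, §5]).

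### New results

A *relative self-joining of order $r$* is a probability measure on $X\times Y^r$, invariant under the diagonal action, whose $(x,y_i)$-marginals all equal $\mu\times\nu$. For a partition $\pi$ of $\{1,\dots,r\}$, let $\nu_\pi$ be the coupling of $r$ copies of $\nu$ in which coordinates in the same block coincide and different blocks are independent.

**Theorem A.** *Let $\Gamma$ be amenable and let the action on $X$ be free and ergodic. The generic extension is relatively weakly mixing and has the following properties.*

1. *Every relative self-joining, of any order, is a convex combination of the measures $\mu\times\nu_\pi$.*
2. *There is no invariant $\sigma$-algebra strictly between those of $X$ and $X\times Y$.*
3. *The only automorphism $(x,y)\mapsto(x,R_xy)$ commuting with the action is the identity.*

*Property 2 is also generic in Schnurr's space of extensions with varying base.*

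Thus "no intermediate nilfactor" improves to "no intermediate factor", which answers Ryzhikov's first question. The absolute case is different: a generic automorphism has many factors [Ag].

For a finite partition $\mathcal P$ of $X$, let $\mathcal P(x)$ be the atom containing $x$, and put
$$\rho(\mathcal P)=\limsup_{\gamma\to\infty}\mu\{x:\mathcal P(\gamma x)=\mathcal P(x)\},\qquad \rho=\inf_{\mathcal P}\rho(\mathcal P).$$

**Theorem B.** *Suppose that $\Gamma=\mathbb Z$ and the action is arbitrary, or that $\Gamma$ is abelian and the action is free.*

1. *If $\rho=0$, the generic extension is relatively mixing of all orders.*
2. *If $\rho>0$, the relatively mixing extensions form a meagre set.*

*For an ergodic action, $\rho>0$ if and only if the action is partially rigid. That is, there are $a>0$ and $\gamma_n\to\infty$ with $\liminf\mu(A\cap\gamma_nA)\ge a\mu(A)$ for all measurable $A$.*

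This settles the mixing half of Schnurr's question for every standard base. Part 2 is the easy direction, and for ergodic automorphisms it also follows from [R1, Theorem 2.1].

Part 1 applies whenever the base has a non-trivial mixing factor. It therefore covers positive entropy, now with all orders of mixing, as well as all mixing automorphisms of zero entropy. It also applies to the distal map $(s,t)\mapsto(s+\alpha,t+s)$: partitioning the $t$-circle into $m$ equal arcs gives $\rho\le1/m$.

**Theorem C.** *Let $\Gamma$ and its action on $X$ be arbitrary. The relatively weakly mixing extensions form a dense $G_\delta$ subset of $\mathcal E$ if and only if $\Gamma$ does not have property (T).*

This contains the theorem of Glasner–Weiss and, for countable groups, the theorem of Kerr–Pichot quoted above.

**Theorem D.** *There is an automorphism of $X$ with countable Lebesgue spectrum whose generic extension has purely singular spectrum on $L^2(X\times Y)\ominus L^2(X)$.*

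This answers Ryzhikov's second question negatively.

## 2. Preliminaries

Until Section 6 we take $Y=\{0,1\}^{\mathbb N}$ with the uniform product measure. We write $gf=f\circ g^{-1}$ for $g\in G$.

Let $G_N$ be the finite group of maps that permute the $2^N$ initial words of length $N$ and leave the other coordinates unchanged. By Halmos's weak approximation theorem, the increasing union $\bigcup_NG_N$ is dense in $G$. Call a measurable map $u:X\to G$ *simple* if it takes values in some $G_N$.

Fix a refining sequence $(\mathcal P_n)$ of finite Borel partitions of $X$ that separates points.

For measurable $u:X\to G$, put
$$c^u(\gamma,x)=u(\gamma x)^{-1}c(\gamma,x)u(x).$$
Then $T^{c^u}=J_u^{-1}T^cJ_u$, where $J_u(x,y)=(x,u(x)y)$. The map $c\mapsto c^u$ is a homeomorphism of $\mathcal E$, and $u\mapsto c^u$ is continuous for convergence in measure. The trivial cocycle is denoted by $\mathbf 1$.

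The next lemma is a form of the standard conjugacy lemma; compare [GW].

**Lemma 1.** *Let $\Gamma$ be amenable and act freely, and let $\mathcal O\subset\mathcal E$ be open and non-empty. There are a simple $u$ and a Borel subequivalence relation $\mathcal F$ of the orbit relation, with finite classes, such that $\mathbf 1^{vu}\in\mathcal O$ for every measurable $\mathcal F$-invariant $v:X\to G$.*

*Proof.* By [OW], the orbit relation is, off a null set, an increasing union of Borel equivalence relations $\mathcal F_n$ with finite classes. Thus $\mu\{x:(x,\gamma x)\in\mathcal F_n\}\to1$ for each $\gamma$.

Let $x\mapsto\tau_n(x)x$, with $\tau_n(x)\in\Gamma$, be a Borel choice of one point in each $\mathcal F_n$-class. Take $c\in\mathcal O$ and put $u_n(x)=c(\tau_n(x),x)$. If $(x,\gamma x)\in\mathcal F_n$, freeness gives $\tau_n(x)=\tau_n(\gamma x)\gamma$, and so $\mathbf 1^{u_n}(\gamma,x)=c(\gamma,x)$. Hence $\mathbf 1^{u_n}\to c$. Approximating a suitable $u_n$ in measure gives a simple $u$ with $\mathbf 1^u\in\mathcal O$.

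If $v$ is $\mathcal F_n$-invariant, then $\mathbf 1^{vu}(\gamma,x)=\mathbf 1^u(\gamma,x)$ whenever $(x,\gamma x)\in\mathcal F_n$. So $\mathcal F=\mathcal F_n$ works for large $n$. ∎

## 3. Proof of Theorem A

The *full group* consists of the automorphisms of $X$ of the form $\phi(x)=\gamma(x)x$. For such $\phi$, write $c(\phi,x)=c(\gamma(x),x)$. We use the standard fact that, for an ergodic action, two finite partitions with the same distribution are matched atom by atom by an element of the full group.

The next proposition is a version, for the target group $G$, of the classical notion of a cocycle with dense range; see [GS].

**Proposition 2.** *Under the hypotheses of Theorem A, the generic $c$ has the following property. Let $G$ act continuously on a Polish space $Z$, and let $\Phi:X\to Z$ be measurable with $\Phi(\gamma x)=c(\gamma,x)\Phi(x)$. Then $\Phi$ is a.e. equal to a single $G$-fixed point.*

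*Proof.* Fix a bounded compatible metric $d_G$ on $G$. For $g\in\bigcup_NG_N$ and $n\geq 1$, let $\mathcal U(g,n)$ be the set of $c$ for which some $\phi$ in the full group preserves every atom of $\mathcal P_n$ and satisfies
$$\int d_G(c(\phi,x),g)\,d\mu(x)<1/n.$$
This set is open.

To prove that it is dense, take $\mathcal O,u,\mathcal F$ as in Lemma 1. Choose $N$ so that $G_N$ contains $g$ and the values of $u$. The $\sigma$-algebra of $\mathcal F$-invariant sets is non-atomic. By Lyapunov's convexity theorem there is an $\mathcal F$-invariant $v:X\to G_N$ that is uniformly distributed and independent of the partition generated by $\mathcal P_n$ and $u$.

Then $w=vu$ is uniform on $G_N$ and independent of $\mathcal P_n$. So some $\phi$ in the full group maps $P\cap\{w=h\}$ onto $P\cap\{w=hg^{-1}\}$ for all $P\in\mathcal P_n$ and $h\in G_N$. For this $\phi$,
$$\mathbf 1^w(\phi,x)=w(\phi x)^{-1}w(x)=g.$$
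Hence $\mathbf 1^w\in\mathcal O\cap\mathcal U(g,n)$.

Now let $c$ belong to all the sets $\mathcal U(g,n)$. Fix $g$, and let $\phi_n$ be the corresponding elements of the full group. Then $\phi_n\to\mathrm{id}$ weakly, so $\Phi\circ\phi_n\to\Phi$ in measure. On the other hand,
$$\Phi(\phi_nx)=c(\phi_n,x)\Phi(x)\to g\Phi(x)$$
in measure. Thus a.e. $\Phi(x)$ is fixed by the countable dense group $\bigcup_NG_N$, and hence by $G$. It follows that $\Phi$ is $\Gamma$-invariant, so it is constant by ergodicity. ∎

**Lemma 3.** *A finite measure $\kappa$ on $Y^r$ that is invariant under the diagonal action of every $G_N$ is a non-negative combination of the $\nu_\pi$.*

*Proof.* Let $D_\pi$ be the invariant set of tuples whose pattern of equal coordinates is exactly $\pi$. Identify it with the set of $p$-tuples of distinct points, where $p=|\pi|$.

For $2^N\ge p$, the group $G_N$ acts transitively on the products of $p$ distinct cylinders of length $N$. So $\kappa|_{D_\pi}$ agrees on these boxes with $a_N\nu^p$, for a constant $a_N$. Each such box is a disjoint union of such boxes of level $N+1$, so $a_N$ does not depend on $N$. The boxes cover $D_\pi$, are nested or disjoint, and generate its Borel sets. Hence $\kappa|_{D_\pi}$ is a multiple of $\nu_\pi$. ∎

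*Proof of Theorem A.* Let $c$ be as in Proposition 2. If $B\subset X\times Y^2$ is invariant, apply the proposition to the sections $x\mapsto B_x$, with values in the measure algebra of $\nu^2$. By Lemma 3 a $G$-invariant subset of $Y^2$ is null or conull. So $B$ is trivial, which proves relative weak mixing.

For 1, disintegrate a relative self-joining as $\int\delta_x\times\lambda_x\,d\mu$. The map $x\mapsto\lambda_x$ is equivariant. It takes values in the compact space of couplings of $r$ copies of $\nu$, on which $G$ acts continuously. Proposition 2 and Lemma 3 give the claim.

For 2, let $Q$ be the conditional expectation onto an invariant $\sigma$-algebra containing that of $X$. The relatively independent joining over this $\sigma$-algebra is a relative self-joining of order 2. By 1,
$$Q=aI+(1-a)\mathbb E(\cdot|X)$$
for some $a\in[0,1]$. Since $Q^2=Q$, we get $a\in\{0,1\}$.

For 3, the graphs of the $R_x$ define a relative self-joining whose fibre measures are singular to $\nu^2$. By 1 these fibre measures are diagonal.

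Finally, Schnurr's space is homeomorphic to $\operatorname{Aut}(X,\mu)\times L^0(X,G)$, with $X$ non-atomic. The extensions $T$ that fail 2 form an analytic set. Indeed, it is the projection of the Borel set of pairs $(T,Q)$ in which $Q$ is a conditional expectation commuting with $T$ and lying strictly between $\mathbb E(\cdot|X)$ and $I$. So this set has the Baire property. Its section over every ergodic base is meagre, and ergodic bases are comeagre. By the Kuratowski–Ulam theorem it is meagre. ∎

## 4. Proof of Theorem B

### 4.1. The case $\rho=0$

If $\Gamma=\mathbb Z$ and the set $X_p$ of points of period $p$ has positive measure, then $\rho\ge\mu(X_p)>0$. So in this subsection the action is free.

The expression inside the norm in (1) is multilinear. For each $i$, its norm is at most $2\|F_i\|_2\prod_{j\ne i}\|F_j\|_\infty$. Conditioning on $x$ and finitely many coordinates of $y$, we reduce to the case $F_i=a_i(x)f_i(y)$, with $a_i$ bounded and $f_i$ a Walsh function. Factors with $f_i=1$ can be taken out, and the expression vanishes if fewer than two factors remain.

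So fix $r\ge2$ and non-constant Walsh functions $f_1,\dots,f_r$. For $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_r)$, put
$$M_{\boldsymbol\gamma}(c)=\int_X\Big|\int_Y\prod_i f_i(c(\gamma_i,x)y)\,d\nu(y)\Big|^2d\mu(x).$$
We must show that generically $M_{\boldsymbol\gamma}(c)\to0$ as $\gamma_i\gamma_j^{-1}\to\infty$ for all $i\neq j$. There are countably many tuples $(f_i)$, so the following proposition suffices.

**Proposition 4.** *For every $\eta>0$, every non-empty open $\mathcal O\subset\mathcal E$ contains a non-empty open set on which $\limsup_{\boldsymbol\gamma}M_{\boldsymbol\gamma}\le(r^2+3r)\eta$.*

The idea is to spread the test functions over orthonormal families of very different sizes on different parts of $X$. By Bessel's inequality, a small family cannot correlate with most members of a much larger one.

*Proof.* Take $u,\mathcal F$ from Lemma 1. Let $s(x)=\tau(x)x$ be a Borel choice of one point in each $\mathcal F$-class. Let $\Phi$ be the finite set of all functions $u(x)f_i$. They are $\pm1$-valued, have mean zero, and depend only on the first $N$ coordinates, for some $N$.

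**Step 1: a coarse partition.** Choose a finite $D\subset\Gamma$ with $\mu\{\tau\notin D\}<\eta/4$. Then choose $\mathcal P$ with $\rho(\mathcal P)<\eta/(2|D|^2)$. The partition $\mathcal A=s^{-1}\mathcal P=\{A_1,\dots,A_m\}$ consists of $\mathcal F$-invariant sets, and
$$\mu\{\mathcal A(\gamma x)=\mathcal A(x)\}\le\frac\eta2+\sum_{\alpha,\beta\in D}\mu\{\mathcal P(\alpha\gamma x)=\mathcal P(\beta x)\}.$$
Therefore
$$\rho(\mathcal A)<\eta. \tag{2}$$

**Step 2: fine partitions.** Let $\mathcal I$ be the $\sigma$-algebra of $\Gamma$-invariant sets. By freeness, almost every ergodic component of $\mu$ is non-atomic. So is its image under the finite-to-one map $s$. By dominated convergence,
$$\int\max_{B\in s^{-1}\mathcal P_n}\mathbb E(1_B|\mathcal I)\,d\mu\longrightarrow0 .$$
We can therefore choose, successively for $\ell=1,\dots,m$, a finite partition $\mathcal B_\ell$ of $A_\ell$ into $\mathcal F$-invariant sets such that
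$$C_\ell\int\max_{B\in\mathcal B_\ell}\mathbb E(1_B|\mathcal I)\,d\mu<\frac\eta m,\qquad\text{where } C_\ell=|\Phi|^r\Big(\sum_{j<\ell}|\mathcal B_j|\Big)^{r-1}.$$
By the mean ergodic theorem there is a finite $K\subset\Gamma$ such that, for all $\ell$,
$$C_\ell\int p_\ell\,d\mu<\frac\eta m,\qquad\text{where } p_\ell(x)=\max_{B\in\mathcal B_\ell}\frac{|\{k\in K:kx\in B\}|}{|K|}. \tag{3}$$

**Step 3: the open set.** For each $B\in\bigcup_\ell\mathcal B_\ell$ choose a permutation of coordinates $g_B\in G$, so that the families $g_B\Phi$ depend on pairwise disjoint sets of coordinates. For each fixed $\varphi\in\Phi$, the functions $g_B\varphi$ are then orthonormal. Let $\Psi=\bigcup_Bg_B\Phi$.

Put $v=g_B$ on $B$, and set $w=vu$. By Lemma 1, $\mathbf 1^w\in\mathcal O$. For $d\in\mathcal E$, define
$$\delta^d_k(x)=\max_{h\in\Psi}\|d(k,x)h-h\|_2 .$$
The set
$$\mathcal V=\mathcal O\cap\Big\{d^w:\int\delta^d_k\,d\mu<\eta\text{ for all }k\in K\Big\}$$
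is open and contains $\mathbf 1^w$.

**Step 4: averaging.** Fix $c=d^w\in\mathcal V$ and $\boldsymbol\gamma$. Put $\xi_i(x)=w(x)f_i\in\Psi$ and
$$\Lambda_x(h_1,\dots,h_r)=\int_Y\prod_i d(\gamma_i,x)^{-1}h_i\,d\nu .$$
Since $f_i\circ c(\gamma_i,x)=w(x)^{-1}d(\gamma_i,x)^{-1}\xi_i(\gamma_ix)$, we have
$$M_{\boldsymbol\gamma}(c)=\int|\Lambda_x(\xi_1(\gamma_1x),\dots,\xi_r(\gamma_rx))|^2\,d\mu(x). \tag{4}$$
Because $\Gamma$ is abelian, the cocycle identity gives
$$d(\gamma_i,kx)^{-1}=d(k,x)\,d(\gamma_i,x)^{-1}\,d(k,\gamma_ix)^{-1}.$$
The common factor $d(k,x)$ preserves $\nu$, so
$$\Lambda_{kx}(h_1,\dots,h_r)=\Lambda_x\big(d(k,\gamma_1x)^{-1}h_1,\dots,d(k,\gamma_rx)^{-1}h_r\big).$$
On $\Psi^r$ we therefore have $|\Lambda_{kx}-\Lambda_x|\le\sum_i\delta^d_k(\gamma_ix)$, and both forms are bounded by 1 there. Replace $x$ by $kx$ in (4) and average over $k\in K$. This gives
$$M_{\boldsymbol\gamma}(c)\le2r\eta+\int\frac1{|K|}\sum_{k\in K}|\Lambda_x(\xi_1(k\gamma_1x),\dots,\xi_r(k\gamma_rx))|^2\,d\mu(x). \tag{5}$$

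**Step 5: Bessel's inequality.** First consider the pairs $(x,k)$ for which two of the points $k\gamma_ix$ lie in the same atom of $\mathcal A$. By (2), they contribute at most $r^2\eta$ to (5), once all $\gamma_i\gamma_j^{-1}$ with $i\neq j$ lie outside a fixed finite set.

For every other pair there are a unique $i$ and $\ell$ such that $k\gamma_ix\in A_\ell$ and the other $r-1$ points lie in $A_1\cup\dots\cup A_{\ell-1}$. Fix $x,i,\ell$, and classify the corresponding $k$ by three pieces of data:

* the functions $h_j=\xi_j(k\gamma_jx)$ for $j\ne i$;
* the function $\varphi=u(k\gamma_ix)f_i\in\Phi$;
* the atom $B\in\mathcal B_\ell$ containing $k\gamma_ix$.

The first two items have at most $C_\ell$ joint values. Each class contains at most $p_\ell(\gamma_ix)|K|$ elements. For fixed $(h_j)_{j\ne i}$, the form $\Lambda_x$ is a linear functional of its $i$-th argument, of norm at most 1 on $L^2(\nu)$. So for each $\varphi$, Bessel's inequality gives
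$$\sum_{B\in\mathcal B_\ell}|\Lambda_x(h_1,\dots,h_{i-1},g_B\varphi,h_{i+1},\dots,h_r)|^2\le1 .$$
These $k$ therefore contribute at most $C_\ell\,p_\ell(\gamma_ix)$ to the integrand of (5). Integrating, and summing over $i$ and $\ell$, gives at most $r\eta$ by (3).

Adding the three contributions proves the proposition, and with it part 1. ∎

### 4.2. The case $\rho>0$

Fix a non-constant Walsh function $f$, and put
$$m_\gamma(c)=\int|\langle c(\gamma,x)f,f\rangle|^2\,d\mu(x).$$
For $a>0$, the set $\mathcal N_a=\{c:\limsup_{\gamma\to\infty} m_\gamma(c)\ge a\}$ is a $G_\delta$ and contains no relatively mixing extension. It suffices to show that some $\mathcal N_a$ is dense.

Suppose first that the action is free. If $u$ is simple, then $m_\gamma(\mathbf 1^u)\ge\mu\{x:u(\gamma x)=u(x)\}$, so $\mathbf 1^u\in\mathcal N_\rho$. These cocycles are dense by Lemma 1.

Otherwise $\Gamma=\mathbb Z$ and $\mu(X_p)>0$ for some $p$. The cocycles for which $c(1,\cdot)$ takes values in some $G_N$ are dense. For such a cocycle and $x\in X_p$, we have $c(pn,x)=c(p,x)^n=\mathrm{id}$ whenever $|G_N|$ divides $n$. So $\mathcal N_{\mu(X_p)}$ is dense. This proves part 2.

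### 4.3. Partial rigidity

Partial rigidity with constant $a$ gives $\rho\ge a$, by summing over the atoms of a partition.

Conversely, let the action be ergodic with $\rho>0$. Choose $\gamma_n\to\infty$ with $\mu\{\mathcal P_n(\gamma_nx)=\mathcal P_n(x)\}>\rho/2$. Since $\Gamma$ is abelian, the laws of $(x,\gamma_nx)$ are self-joinings. Along a subsequence they converge on measurable rectangles to a self-joining $\lambda$.

For every $n$ we have $\sum_{P\in\mathcal P_n}\lambda(P\times P)\ge\rho/2$, so the diagonal has $\lambda$-mass $a\ge\rho/2$. The restriction of $\lambda$ to the diagonal is invariant and dominated by $\mu$. By ergodicity it equals $a\mu$. Hence, along the subsequence,
$$\mu(A\cap\gamma_nA)\to\lambda(A\times A)\ge a\mu(A).$$
This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $\mathcal H=L^2(X\times Y^2)\ominus L^2(X)$. An extension is relatively weakly mixing exactly when its diagonal action has no non-zero invariant vector in $\mathcal H$.

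For $F\in\mathcal H$, the norm of the projection of $F$ onto the invariant vectors is the infimum of the norms of the convex combinations of translates of $F$. This is an upper semicontinuous function of $c$. Requiring it to vanish for a countable dense set of $F$ shows that relative weak mixing is a $G_\delta$ condition.

Suppose $\Gamma$ has property (T), with Kazhdan pair $(K,\varepsilon)$. The trivial cocycle has an invariant unit vector in $\mathcal H$. For all $c$ near $\mathbf 1$ this vector is $(K,\varepsilon)$-invariant, so $c$ has a non-zero invariant vector. Thus relative weak mixing is not dense.

Now suppose $\Gamma$ fails (T), and let $c\in\mathcal E$. We approximate $c$ by relatively weakly mixing cocycles. Gaussian constructions for groups without (T) go back to Connes and Weiss [CW]. For the use of infinite invariant measures and Poisson suspensions in this context, see [Da].

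**An infinite invariant measure.** By the Delorme–Guichardet theorem [BHV, §§2.10, 2.12], $\Gamma$ has an unbounded function $\psi$ conditionally of negative type. So there is a centred real Gaussian process $(B_\gamma)_{\gamma\in\Gamma}$ with
$$B_e=0,\qquad \mathbb E(B_\gamma-B_\delta)^2=\psi(\gamma^{-1}\delta).$$
Let $m$ be the distribution on $W=\mathbb R^\Gamma$ of $(t+B_\gamma)_\gamma$, where $t$ is independent of $B$ and has Lebesgue measure on $\mathbb R$ as its distribution. The increments of $B$ are stationary and Lebesgue measure is translation invariant. So the left shift preserves $m$.

For $L\in\mathbb N$, let $W_L=\{w:|w_e|\le L\}$. Integrating first in $t$ gives $m(W_L)=2L$ and
$$m(\gamma W_L\triangle W_L)\le2\sqrt{\psi(\gamma)},\qquad m(\gamma W_L\cap W_L)\le2L\,\mathbb P(|B_\gamma|\le2L). \tag{6}$$

**A relatively weakly mixing extension.** Let $\Omega$ be the probability space of the Poisson process on $Y\times W\times[0,\infty)$ with intensity $\nu\times m\times\mathrm{Leb}$. Moving each point by $(y,w,h)\mapsto(gy,\gamma w,h)$ defines a continuous homomorphism $\beta:G\times\Gamma\to\operatorname{Aut}(\Omega)$. Define a cocycle by
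$$\tilde c(\gamma,x)=\beta(c(\gamma,x),\gamma).$$

Let $F,F'$ be bounded functions on $\Omega$ that depend only on the points in $Y\times W_L\times[0,L]$. Delete the points over $\gamma W_L\cap W_L$ from the argument of $F'$. This changes $F'$ with probability at most $L\,m(\gamma W_L\cap W_L)$, and makes it independent of $\beta(g,\gamma)F$. Hence, for every $g\in G$,
$$|\operatorname{Cov}(\beta(g,\gamma)F,F')|\le4\|F\|_\infty\|F'\|_\infty\,L\,m(\gamma W_L\cap W_L).$$

Choose $\gamma_n$ with $\psi(\gamma_n)\to\infty$. By (6), for every $x$ the operators $\tilde c(\gamma_n,x)$ converge weakly to the projection onto the constants. The same then holds for their tensor squares. Test on functions $a(x)F(\omega,\omega')$, with $a$ bounded and $F$ of mean zero, and apply dominated convergence. This shows that the operators given by $\gamma_n$ tend weakly to 0 on $L^2(X\times\Omega^2)\ominus L^2(X)$. So $\tilde c$ is relatively weakly mixing.

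**Approximating $c$.** Let $p_L(\omega)$ be the $Y$-coordinate of the lowest point of $\omega$ over $W_L$, meaning the one with the smallest last coordinate. It has law $\nu$. The identity
$$p_L(\beta(g,\gamma)\omega)=g\,p_L(\omega)$$
holds whenever the lowest point over $W_L\cup\gamma^{-1}W_L$ lies over the intersection of these two sets. By (6), it fails with probability at most $\sqrt{\psi(\gamma)}/L$.

The space $\Omega$ is standard and non-atomic. So there is an isomorphism $\theta_L:\Omega\to Y$ whose first $L$ coordinates agree with those of $p_L$. The cocycle $c_L=\theta_L\tilde c\,\theta_L^{-1}\in\mathcal E$ is relatively weakly mixing. For cylinders $A,A'$ of length at most $L$,
$$\big|\nu(A\cap c_L(\gamma,x)^{-1}A')-\nu(A\cap c(\gamma,x)^{-1}A')\big|\le\sqrt{\psi(\gamma)}/L .$$
Hence $c_L\to c$. ∎

## 6. Proof of Theorem D

In this section $\Gamma=\mathbb Z$, $Y=\mathbb T=\mathbb R/\mathbb Z$, and $\mathbf e(t)=e^{2\pi it}$. We write $\sigma_F$ for the spectral measure of $F$.

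We use two standard facts. First, convergence of all correlations gives weak\* convergence of spectral measures, and the mass of a closed set is upper semicontinuous under this convergence. Second, in total variation,
$$\|\sigma_F-\sigma_{F'}\|\le\|F-F'\|_2\,(\|F\|_2+\|F'\|_2). \tag{7}$$

Call an invariant measure *almost periodic* if almost all its ergodic components have discrete spectrum. We will construct a system with Lebesgue spectrum that is very well approximated by such measures.

### 6.1. A criterion for generic singularity

Let $S$ be a homeomorphism of a compact metric space $X$. Fix open dense sets $E_j\subset\mathbb T$ of Lebesgue measure less than $2^{-j}$. Enumerate as $F_i(x,y)=a_i(x)\mathbf e(m_iy)$ all products in which $a_i$ belongs to a fixed countable dense subset of $C(X)$ and $m_i\in\mathbb Z\setminus\{0\}$.

Put $S_\theta(x,y)=(Sx,y+\theta(x))$. Let $\mathcal W_j$ be the set of $S$-invariant probability measures $\mu$ for which there is a Borel $\theta:X\to[0,1/j]$ such that, in the system $(S_\theta,\mu\times\nu)$,
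$$\sigma_{F_i}(\mathbb T\setminus E_j)<1/j\qquad(i\le j). \tag{8}$$

**Lemma 5.** *Each $\mathcal W_j$ is weak\* open and contains all almost periodic measures. If $\mu\in\bigcap_j\mathcal W_j$ is aperiodic, then the generic extension of $(S,\mu)$ has singular spectrum on $\mathcal K=L^2(X\times Y)\ominus L^2(X)$.*

*Proof.* For fixed $\mu$, condition (8) is open in $\theta$ for convergence in measure. So $\theta$ can be taken continuous. For continuous $\theta$, the correlations of $F_i$ are continuous in $\mu$. Hence $\mathcal W_j$ is open.

Let $\mu=\int\mu_z\,dz$ be the ergodic decomposition of an almost periodic measure. The spectral measure $\sigma_i^z$ of $a_i$ under $\mu_z$ is purely atomic. So some finite set $D_i$ carries all but $1/(2j)$ of its mass. The set of $t$ such that $D_i+m_it\subset E_j$ for all $i\le j$ is a finite intersection of open dense sets. Hence some rational $t\in[0,1/j]$ satisfies
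$$(\sigma_i^z*\delta_{m_it})(\mathbb T\setminus E_j)\le1/(2j)\qquad(i\le j).$$
Let $\theta(z)$ be the first such rational in a fixed enumeration. This defines a measurable invariant function on $X$. For this function,
$$\sigma_{F_i}=\int\sigma_i^z*\delta_{m_i\theta(z)}\,dz,$$
so (8) holds.

Now let $\mu\in\bigcap_j\mathcal W_j$ be aperiodic, with witnesses $\theta_j$. Let $d_j$ be the cocycle of $S_{\theta_j}$, so that $d_j\to\mathbf 1$. The spectral projections of $S_{\theta_j}$ for the sets $\mathbb T\setminus E_j$ tend to 0 on each $F_i$. They therefore tend to 0 strongly on $\mathcal K$.

Write $\sigma^c_F$ for the spectral measure of $F$ under $T^c$. For $F\in\mathcal K$, the set
$$\mathcal U(F,n)=\{c:\ \sigma^c_F(\mathbb T\setminus E_j)<1/n\text{ for some }j\ge n\}$$
is open. For any $u$, the spectral measure of $F$ under $d_j^u$ equals that of $F\circ J_u^{-1}\in\mathcal K$ under $d_j$. Thus $d_j^u\in\mathcal U(F,n)$ for large $j$, while $d_j^u\to\mathbf 1^u$. By Lemma 1, $\mathcal U(F,n)$ is dense.

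If $c\in\bigcap_n\mathcal U(F,n)$, then $\sigma_F^c$ is singular. Intersecting over a countable dense set of $F$ completes the proof. ∎

### 6.2. Approximation with control of the spectrum

Let $\Xi=[0,1]^{\mathbb Z}$, and let $S$ denote the shift on any sequence space. Let $\mathcal J$ be the set of invariant measures on $\Xi$ that are factors of i.i.d. processes. These have absolutely continuous spectrum on the mean-zero functions.

A function is *local* if it depends on finitely many coordinates. For an invariant measure $\kappa$, let $\bar\sigma^\kappa_f$ be the spectral measure of $f-\int f\,d\kappa$.

**Lemma 6.** *Let $\kappa\in\mathcal J$, and let $\mathcal W$ be an open set of invariant measures on $\Xi$ that contains all almost periodic ones. Let $f_1,\dots,f_j$ be real continuous local functions, and let $\varepsilon>0$. Then every neighbourhood of $\kappa$ contains some $\kappa'\in\mathcal J\cap\mathcal W$ with $\|\bar\sigma^{\kappa'}_{f_i}-\bar\sigma^\kappa_{f_i}\|<\varepsilon$ for all $i\le j$.*

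*Proof.* Write $\kappa$ as the law of $(\chi(S^nZ))_n$, where $Z$ is an i.i.d. sequence of standard complex Gaussians and $\chi$ takes values in $[0,1]$. Approximating $\chi$ in $L^2$ and using (7), we may assume that $\chi$ is continuous and local.

**The approximating processes.** For $k\ge1$ and $0\le q\le1/2$, define a process $Z^{k,q}$ as follows. Cut each edge $\{n,n+1\}$ of $\mathbb Z$ independently with probability $q$. For each resulting interval $I$, choose independent uniform variables $\xi^I_l,y^I_l\in\mathbb T$ for $1\le l\le k$. Set
$$Z^{k,q}_n=k^{-1/2}\sum_{l=1}^k\mathbf e(n\xi^I_l+y^I_l)\qquad(n\in I).$$
This process is stationary, because $(\xi,y)\mapsto(\xi,y+\xi)$ preserves Haar measure.

For $q>0$ it is a factor of an i.i.d. process: attach the variables of $I$ to $\min I$, and replace $n$ by $n-\min I$, which does not change the law. For $q=0$ it is a mixture of factors of torus rotations, so its law is almost periodic.

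As $q\to0$, $Z^{k,q}$ converges in law to $Z^{k,0}$. We can therefore choose $q_k\in(0,1/2]$ so that the law $\kappa_k$ of $(\chi(S^nZ^{k,q_k}))_n$ belongs to $\mathcal J\cap\mathcal W$. Write $Z^k=Z^{k,q_k}$.

Given the cuts, $Z^k$ is a normalized sum of $k$ i.i.d. bounded centred processes $\zeta$. These satisfy $\mathbb E\zeta_n\zeta_{n'}=0$ and $\mathbb E\zeta_n\bar\zeta_{n'}=\delta_{nn'}$. A finite window has only finitely many patterns of cuts, and each moment of $Z^k_n$ is bounded uniformly in $k$. The central limit theorem thus gives
$$\mathbb E\,h(Z^k)\longrightarrow\mathbb E\,h(Z) \tag{9}$$
for every continuous local $h$ of polynomial growth. In particular $\kappa_k\to\kappa$.

**Spectral measures of polynomials.** Let $p$ be a real-valued polynomial of degree at most $D$, where $D\geq1$, in the variables $Z_n,\bar Z_n$ with $0\le n\le R$. Put
$$C_k(t)=\operatorname{Cov}\big(p(Z^k),p(S^tZ^k)\big),\qquad t_0=2DR+1.$$
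We claim that
$$C_k(t)=(1-q_k)^{t-t_0}\,C_k(t_0)\qquad(t\ge t_0). \tag{10}$$

There are $t-R$ edges between the windows $[0,R]$ and $[t,t+R]$. Conditioning on the state of these edges does not change the law of either window. If one of them is cut, the windows are independent. So $C_k(t)$ equals $(1-q_k)^{t-R}$ times the covariance conditional on none of them being cut.

To compute this conditional covariance, fix the cuts inside the two windows and expand $p(Z^k)\,p(S^tZ^k)$ into characters. In each term, each independent pair $(\xi,y)$ enters through a factor
$$\mathbf e\big(ay+(bt+b')\xi\big),$$
where the integers $a,b,b'$ do not depend on $t$ and $|b'|\le2DR$. For $t\ge t_0$, the mean of this factor is 1 if $a=b=b'=0$, and is 0 otherwise. So the conditional covariance does not depend on $t\ge t_0$. This proves (10).

Put $b_k=(1-q_k)^{-t_0}C_k(t_0)$. Let $P_k$ be the probability measure on $\mathbb T$ with Fourier coefficients $(1-q_k)^{|t|}$, which is a Poisson kernel. By (10), the centred spectral measure of $p$ under $Z^k$ is
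$$b_kP_k+\sum_{|t|<t_0}\big(C_k(t)-b_k(1-q_k)^{|t|}\big)\,\mathbf e(-ts)\,ds .$$
By (9), $C_k(t)$ converges to the corresponding covariance for $Z$, which vanishes when $|t|>R$. Hence $b_k\to0$. The displayed measures therefore converge in total variation to the centred spectral measure of $p$ under $Z$.

**General functions.** The function $h_i(Z)=f_i((\chi(S^nZ))_n)$ is bounded, continuous and local. Polynomials are dense in Gaussian $L^2$. For each polynomial $p$, (9) gives
$$\|(h_i-p)(Z^k)\|_2\to\|(h_i-p)(Z)\|_2.$$
Together with (7) and the polynomial case, this yields $\|\bar\sigma^{\kappa_k}_{f_i}-\bar\sigma^\kappa_{f_i}\|\to0$. Take $\kappa'=\kappa_k$ with $k$ large. ∎

### 6.3. The construction

Apply Section 6.1 to $X=\Xi^{\mathbb N}$ with the diagonal shift. The map $\kappa\mapsto\kappa^{\mathbb N}$ is continuous. It preserves almost periodicity, because a countable product of compact group rotations is a compact group rotation. So the sets
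$$\mathcal W_j'=\{\kappa:\kappa^{\mathbb N}\in\mathcal W_j\}$$
are open and contain all almost periodic measures on $\Xi$.

Fix a metric for the weak\* topology, and a sequence $(f_i)$ of continuous local functions that is dense in $C(\Xi,\mathbb R)$. Let $\kappa_0$ be the law of an i.i.d. uniform sequence. Let $\mathcal C_0$ be a closed neighbourhood of $\kappa_0$ that contains no point mass.

Using Lemma 6, choose inductively $\kappa_j\in\mathcal J\cap\mathcal W'_j\cap\operatorname{int}\mathcal C_{j-1}$ with
$$\|\bar\sigma^{\kappa_j}_{f_i}-\bar\sigma^{\kappa_{j-1}}_{f_i}\|<2^{-j}\qquad(i\le j).$$
Then choose a closed neighbourhood $\mathcal C_j\subset\mathcal W_j'\cap\mathcal C_{j-1}$ of $\kappa_j$, of diameter less than $2^{-j}$.

The $\kappa_j$ converge to a measure $\kappa\in\bigcap_j\mathcal W_j'$ that is not a point mass. For each $i$, the absolutely continuous measures $\bar\sigma^{\kappa_j}_{f_i}$ are Cauchy in total variation and converge weak\* to $\bar\sigma^\kappa_{f_i}$. Hence the non-zero space $H=L^2_0(\kappa)$ has absolutely continuous spectrum.

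Let $\mu=\kappa^{\mathbb N}$. Then $L^2_0(\mu)$ is the direct sum of the tensor powers $H^{\otimes n}$ for $n\ge1$, each repeated countably infinitely many times. All of them have absolutely continuous spectrum.

If $\sigma\ne0$ is absolutely continuous, then $\sigma*\sigma$ has positive density on an arc. So some convolution power of $\sigma$ is equivalent to Lebesgue measure. It follows that $(S,\mu)$ has countable Lebesgue spectrum, and in particular it is aperiodic. Since $\mu\in\bigcap_j\mathcal W_j$, Lemma 5 proves Theorem D. ∎
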